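\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\colim}{colim}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbY}{\mathbb{Y}}
\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lda}{\swarrow}
\newcommand{\rda}{\searrow}
\newcommand{\bv}{\bigvee}
\newcommand{\bw}{\bigwedge}
\newcommand{\lam}{\lambda}

\title{A short proof of the representation theorems\\ for fixed points of adjoint $\CQ$-functors}
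\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The two representation theorems of Lai and Shen for fixed points of adjoint functors between quantaloid-enriched categories are derived from one elementary lemma on dense functors. With this lemma, the theorem on dense and codense functors reduces to a single computation, which compares two limits with the same weight. The proof uses no Kan extensions, no calculus of distributors and no concept lattices, and it requires neither completeness of the category of fixed points nor density of any functor into it.
\end{abstract}

\section{Introduction}

The purpose of this note is to give a short and self-contained proof of the theorems of Lai and Shen \cite{LaiShen} which describe, up to equivalence, the fixed points of an adjunction between categories enriched in a small quantaloid $\CQ$. The whole argument is already visible for ordered sets, that is, for $\CQ=\mathbf{2}$, so we look at this case first.

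Let $s:C\lra D$ and $t:D\lra C$ form a Galois connection $s\dashv t$ between complete lattices, and let $\Fix(ts)=\{c\in C\mid ts(c)=c\}=t(D)$. The following result generalizes the basic theorem of formal concept analysis \cite{DaveyPriestley,GanterWille}:

\begin{thm}[{\cite[Theorem 1.2]{LaiShen}}]\label{lattice}
For a complete lattice $X$, one has $X\cong\Fix(ts)$ precisely when there are $\bv$-dense maps $f:A\lra X$, $k:A\lra C$ and $\bw$-dense maps $g:B\lra X$, $h:B\lra D$ satisfying
$$f(a)\leq g(b)\iff sk(a)\leq h(b)\qquad(a\in A,\ b\in B).$$
\end{thm}

The substance lies in the sufficiency of the condition. To prove it, let each subset $V\subseteq B$ name one element on each side,
$$x_V=\bw g(V)\in X\quad\text{and}\quad c_V=t\Big(\bw h(V)\Big)\in C.$$
The hypothesis gives $f(a)\leq x_V\iff k(a)\leq c_V$ for all $a\in A$. As $f$ and $k$ are $\bv$-dense, it follows that $x_V\leq x_W\iff c_V\leq c_W$. As $g$ and $h$ are $\bw$-dense, the $x_V$ exhaust $X$ and the $c_V$ exhaust $t(D)$. So $x_V\mapsto c_V$ is an isomorphism $X\cong\Fix(ts)$.

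Replacing subsets by copresheaves, we obtain both main results of \cite{LaiShen} (Theorems 3.3 and 5.1 there) for an arbitrary adjunction $S\dashv T:\bbD\lra\bbC$ of $\CQ$-categories:
\begin{itemize}
\item \textbf{Theorem \ref{surjective}}: The $\CQ$-categories $\bbX$ equivalent to $\Fix(TS)$ are those admitting essentially surjective $\CQ$-functors $L:\bbC\lra\bbX$, $R:\bbD\lra\bbX$ with $\bbX(L-,R-)=\bbD(S-,-)$.
\item \textbf{Theorem \ref{dense}}: If $\bbD$ is complete, then the complete $\CQ$-categories $\bbX$ equivalent to $\Fix(TS)$ are those admitting dense $F$, $K$ and codense $G$, $H$, as displayed below, with $\bbX(F-,G-)=\bbD(SK-,H-)$.
\end{itemize}
\[
\begin{tikzcd}
& \bbC \ar[rr,shift left=2,"S"] \ar[rr,phantom,"{\scriptstyle\bot}"] && \bbD \ar[ll,shift left=2,"T"] & \\
\bbA \ar[ur,"K"] \ar[rr,"F"'] && \bbX && \bbB \ar[ul,"H"'] \ar[ll,"G"]
\end{tikzcd}
\]
In \cite{LaiShen} the second theorem is stated with $\bbC$ complete as well, and it is reduced to the first by means of two Kan extensions. Here each theorem follows directly from Lemma \ref{comparison}.

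The idea of recognizing an object $x$ by the presheaf $\bbX(F-,x)$, for $F$ dense, is classical. It goes back to Isbell \cite{Isbell} (see also \cite[Chapter 5]{Kelly}), and it underlies the usual proof of the basic theorem of formal concept analysis. For quantaloids it appears in the characterization of concept lattices by Shen and Zhang \cite{ShenZhang} and in its treatment by Shen and Tholen \cite[Theorem 9.1]{ShenTholen}. A related uniqueness theorem for canonical extensions is given by Kurz and Tzimoulis \cite[Theorem 5.20]{KurzTzimoulis}. The closest argument known to us is that of Tang \cite[Theorem 3.3]{Tang}, who builds an explicit isomorphism onto a fibre of a concept lattice by transporting weighted colimits.

These results concern fixed points of Isbell adjunctions, and they work with a dense and a codense functor into the complete category of fixed points. Our simplification is to leave that category alone. We compare $\bbX$ with the ambient $\CQ$-category $\bbC$, take limits in $\bbD$, and use the same weight on both sides, so that one computation serves for both directions of the equivalence. The easy necessity parts are proved as in \cite{LaiShen}.

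Sections \ref{sec:categories} and \ref{sec:comparison} fix the notation and establish the lemma, Sections \ref{sec:surjective} and \ref{sec:dense} prove the two theorems, and Section \ref{sec:conclusion} compares the argument with the earlier ones. No result of \cite{LaiShen} is assumed.

\section{$\CQ$-categories and adjoint $\CQ$-functors}\label{sec:categories}

Our conventions agree with those of \cite{LaiShen}; the basic notions below may be found in \cite{Rosenthal,Stubbe}. We fix a small \emph{quantaloid} $\CQ$, that is, a small category whose hom-sets are complete lattices and whose composition distributes over joins on both sides. Its \emph{implications} $\lda$, $\rda$ are determined by
\begin{equation}\label{implication}
v\circ u\leq w\iff v\leq w\lda u\iff u\leq v\rda w.
\end{equation}

A \emph{$\CQ$-category} $\bbX$ has a set $\bbX_0$ of objects, an object $|x|$ of $\CQ$ (the \emph{type} of $x$) for each $x\in\bbX_0$, and arrows $\bbX(x,y):|x|\lra|y|$ subject to
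$$1_{|x|}\leq\bbX(x,x)\quad\text{and}\quad\bbX(y,z)\circ\bbX(x,y)\leq\bbX(x,z).$$
We write $x\leq y$ when $|x|=|y|$ and $1_{|x|}\leq\bbX(x,y)$, and $x\cong y$ when $x\leq y\leq x$. By the composition law, a hom-arrow does not change when one of its arguments is replaced by an isomorphic object. All $\CQ$-subcategories are full.

A \emph{$\CQ$-functor} $F:\bbA\lra\bbX$ is a type-preserving map on objects with $\bbA(a,a')\leq\bbX(Fa,Fa')$; in particular it preserves $\leq$ and $\cong$. It is \emph{fully faithful} if all these inequalities are equalities, \emph{essentially surjective} if each object of $\bbX$ is isomorphic to some $Fa$, and an \emph{equivalence} if it has both properties. The equivalences are exactly the $\CQ$-functors invertible up to isomorphism \cite{Stubbe}, and we write $\bbA\simeq\bbX$ if there is one.

An \emph{adjunction} $S\dashv T:\bbD\lra\bbC$ consists of $\CQ$-functors $S:\bbC\lra\bbD$ and $T:\bbD\lra\bbC$ with $c\leq TSc$ and $STd\leq d$ for all $c\in\bbC_0$, $d\in\bbD_0$; equivalently \cite{Stubbe}, with
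\begin{equation}\label{adjunction}
\bbD(Sc,d)=\bbC(c,Td)
\end{equation}
for all $c$, $d$. The objects $c$ with $TSc\cong c$ form the $\CQ$-subcategory $\Fix(TS)$ of $\bbC$.

\begin{prop}\label{fixed}
$STSc\cong Sc$ for all $c\in\bbC_0$, and the objects of $\Fix(TS)$ are exactly the objects of $\bbC$ isomorphic to some $Td$.
\end{prop}

\begin{proof}
The defining inequalities give $Sc\leq STSc\leq Sc$ and $Td\leq TSTd\leq Td$. So every object isomorphic to some $Td$ is a fixed point. Conversely, a fixed point $c$ is isomorphic to $T(Sc)$.
\end{proof}

\section{Weighted (co)limits and the comparison lemma}\label{sec:comparison}

A \emph{presheaf} $\mu$ of type $q$ on $\bbA$ is a family of arrows $\mu(a):|a|\lra q$ with $\mu(a')\circ\bbA(a,a')\leq\mu(a)$. A \emph{copresheaf} $\lam$ of type $q$ on $\bbB$ is a family of arrows $\lam(b):q\lra|b|$ with $\bbB(b,b')\circ\lam(b)\leq\lam(b')$. For $\CQ$-functors $F:\bbA\lra\bbX$ and $G:\bbB\lra\bbX$, a \emph{colimit} $\colim_\mu F$ and a \emph{limit} $\lim_\lam G$ are objects of $\bbX$ of type $q$ such that, for all $y\in\bbX_0$,
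\begin{align}
\bbX({\colim}_\mu F,y)&=\bw_{a\in\bbA_0}\bbX(Fa,y)\lda\mu(a),\label{colimit}\\
\bbX(y,{\lim}_\lam G)&=\bw_{b\in\bbB_0}\lam(b)\rda\bbX(y,Gb).\label{limit}
\end{align}
They are determined up to isomorphism. One calls $\bbX$ \emph{complete} if all such limits exist in it; this is the same as asking for all such colimits \cite[Proposition 5.10]{Stubbe}. The $\CQ$-functor $F$ is \emph{dense} if each object of $\bbX$ is a colimit of $F$ for some weight $\mu$, and $G$ is \emph{codense} if each object of $\bbX$ is a limit of $G$ for some weight $\lam$.

\begin{prop}\label{trivial}
An essentially surjective $\CQ$-functor $F:\bbA\lra\bbX$ is dense and codense.
\end{prop}

\begin{proof}
One has $\bbX(Fa,y)\leq\bbX(Fa',y)\lda\bbA(a',a)$ by functoriality, with equality for $a'=a$ because $1_{|a|}\leq\bbA(a,a)$. Hence $Fa$ is a colimit of $F$ weighted by $\bbA(-,a)$. Dually, it is a limit of $F$ weighted by $\bbA(a,-)$.
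\end{proof}

Given $\CQ$-functors $F:\bbA\lra\bbX$ and $K:\bbA\lra\bbC$, we say that $x\in\bbX_0$ and $c\in\bbC_0$ \emph{match}, and write $x\sim c$, if
$$|x|=|c|\quad\text{and}\quad\bbX(Fa,x)=\bbC(Ka,c)\ \text{ for all }a\in\bbA_0.$$
This relation is invariant under isomorphism in both arguments.

\begin{lem}[Comparison]\label{comparison}
Let $F:\bbA\lra\bbX$ and $K:\bbA\lra\bbC$ be dense.
\begin{enumerate}
\item[\rm(1)] If $x\sim c$ and $x'\sim c'$, then $\bbX(x,x')=\bbC(c,c')$.
\item[\rm(2)] Let $\bbY$ be a $\CQ$-subcategory of $\bbC$. If each object of $\bbX$ matches an object of $\bbY$, and each object of $\bbY$ matches an object of $\bbX$, then $\bbX\simeq\bbY$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $x=\colim_\mu F$. Since $1_{|x|}\leq\bbX(x,x)$, Equation \eqref{colimit} with $y=x$ gives $\mu(a)\leq\bbX(Fa,x)=\bbC(Ka,c)$. Therefore
$$\bbC(c,c')\circ\mu(a)\leq\bbC(c,c')\circ\bbC(Ka,c)\leq\bbC(Ka,c')=\bbX(Fa,x')$$
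for all $a\in\bbA_0$. By \eqref{implication} and \eqref{colimit} this says that $\bbC(c,c')\leq\bbX(x,x')$. Exchanging the roles of $F$ and $K$ gives the reverse inequality.

(2) For each $x\in\bbX_0$ choose $Ex\in\bbY_0$ with $x\sim Ex$. By (1), $E:\bbX\lra\bbY$ is a fully faithful $\CQ$-functor. Given $c\in\bbY_0$, take $x$ with $x\sim c$. By (1) again, $\bbC(Ex,c)$ and $\bbC(c,Ex)$ both equal $\bbX(x,x)\geq 1_{|x|}$, and so $Ex\cong c$.
\end{proof}

\section{Representation in terms of essentially surjective $\CQ$-functors}\label{sec:surjective}

\begin{thm}[{\cite[Theorem 3.3]{LaiShen}}]\label{surjective}
For an adjunction $S\dashv T:\bbD\lra\bbC$ and a $\CQ$-category $\bbX$, one has $\bbX\simeq\Fix(TS)$ precisely when there are essentially surjective $\CQ$-functors $L:\bbC\lra\bbX$ and $R:\bbD\lra\bbX$ satisfying
\begin{equation}\label{LR}
\bbX(Lc,Rd)=\bbD(Sc,d)\qquad(c\in\bbC_0,\ d\in\bbD_0).
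\end{equation}
\end{thm}

\begin{proof}
\textbf{Necessity.} Let $E:\Fix(TS)\lra\bbX$ be an equivalence. By Proposition \ref{fixed}, $L=ETS$ and $R=ET$ are well defined and essentially surjective, and
$$\bbX(Lc,Rd)=\bbC(TSc,Td)=\bbD(STSc,d)=\bbD(Sc,d).$$

\textbf{Sufficiency.} Consider matching with respect to $L:\bbC\lra\bbX$ and $1_\bbC:\bbC\lra\bbC$, which are dense by Proposition \ref{trivial}. Equations \eqref{LR} and \eqref{adjunction} say that $Rd\sim Td$ for all $d\in\bbD_0$. Up to isomorphism, the $Rd$ are all the objects of $\bbX$, and the $Td$ are all the objects of $\Fix(TS)$ (Proposition \ref{fixed}). Hence Lemma \ref{comparison}(2) applies with $\bbY=\Fix(TS)$.
\end{proof}

\begin{rem}\label{discrete}
A set of typed elements is a \emph{discrete} $\CQ$-category, with identities as hom-arrows on the diagonal and bottom arrows elsewhere, and any type-preserving map out of it is a $\CQ$-functor. Taking for $\bbA$ the discrete $\CQ$-category on $\bbC_0$ in the sufficiency proof, one sees that $L$ and $R$ need only be type-preserving maps. This is \cite[Corollary 3.5]{LaiShen}.
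\end{rem}

\section{Representation in terms of dense and codense $\CQ$-functors}\label{sec:dense}

\begin{thm}[{cf.\ \cite[Theorem 5.1]{LaiShen}}]\label{dense}
Let $S\dashv T:\bbD\lra\bbC$ be an adjunction, and let $\bbD$ and $\bbX$ be complete. One has $\bbX\simeq\Fix(TS)$ precisely when there are dense $\CQ$-functors $F:\bbA\lra\bbX$, $K:\bbA\lra\bbC$ and codense $\CQ$-functors $G:\bbB\lra\bbX$, $H:\bbB\lra\bbD$ satisfying
\begin{equation}\label{FG}
\bbX(Fa,Gb)=\bbD(SKa,Hb)\qquad(a\in\bbA_0,\ b\in\bbB_0).
\end{equation}
\end{thm}

\begin{proof}
\textbf{Necessity.} Take $F=L$ and $G=R$ from Theorem \ref{surjective}, together with $K=1_\bbC$ and $H=1_\bbD$, and apply Proposition \ref{trivial}.

\textbf{Sufficiency.} For each copresheaf $\lam$ on $\bbB$, the limits $\lim_\lam G$ and $\lim_\lam H$ exist and have the type of $\lam$. For all $a\in\bbA_0$,
\begin{align*}
\bbX(Fa,{\lim}_\lam G)&=\bw_{b\in\bbB_0}\lam(b)\rda\bbX(Fa,Gb)&&(\text{Equation \eqref{limit}})\\
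&=\bw_{b\in\bbB_0}\lam(b)\rda\bbD(SKa,Hb)&&(\text{Equation \eqref{FG}})\\
&=\bbD(SKa,{\lim}_\lam H)&&(\text{Equation \eqref{limit}})\\
&=\bbC(Ka,T{\lim}_\lam H).&&(\text{Equation \eqref{adjunction}})
\end{align*}
Thus $\lim_\lam G\sim T\lim_\lam H$. Since $G$ and $H$ are codense, the $\lim_\lam G$ are all the objects of $\bbX$ and the $\lim_\lam H$ are all the objects of $\bbD$, up to isomorphism. By Proposition \ref{fixed}, the $T\lim_\lam H$ are then, up to isomorphism, all the objects of $\Fix(TS)$. Hence Lemma \ref{comparison}(2) applies with $\bbY=\Fix(TS)$.
\end{proof}

For $\CQ=\mathbf{2}$ and discrete $\bbA$, $\bbB$, weights are subsets and (co)limits are joins and meets, so the sufficiency proof becomes the one given for Theorem \ref{lattice}.

\begin{rem}
In the body of \cite{LaiShen}, conditions \eqref{LR} and \eqref{FG} are written as $R^\natural\circ L_\natural=S_\natural$ and $G^\natural\circ F_\natural=H^\natural\circ S_\natural\circ K_\natural$, where $F_\natural=\bbX(F-,-)$ and $G^\natural=\bbX(-,G-)$. This is only a change of notation. The two sides of the latter identity have at $(a,b)$ the values
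$$\bv_{x}\bbX(x,Gb)\circ\bbX(Fa,x)\quad\text{and}\quad\bv_{c,d}\bbD(d,Hb)\circ\bbD(Sc,d)\circ\bbC(Ka,c).$$
These joins are bounded by $\bbX(Fa,Gb)$ and $\bbD(SKa,Hb)$, and the bounds are attained at $x=Fa$ and at $c=Ka$, $d=SKa$, respectively. The former identity is the case $K=1_\bbC$, $H=1_\bbD$.
\end{rem}

\begin{rem}
Completeness of $\bbC$ was not needed, but neither of the two remaining completeness assumptions can simply be deleted. Let $\CQ=\mathbf{2}$, let $S$ and $T$ be identities, and let $\bbA=\bbB$ be the chain of rational numbers, whose inclusion into $[-\infty,\infty]$ is dense and codense. Take one of $\bbX$ and $\bbC=\bbD$ to be the rationals and the other to be $[-\infty,\infty]$, with $F$, $G$, $H$, $K$ the inclusions. Then \eqref{FG} holds, although $\bbX\not\simeq\Fix(TS)$.
\end{rem}

\section{Concluding remarks}\label{sec:conclusion}

We close by listing the steps that have been removed from the sufficiency part of Theorem \ref{dense}.

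The proof in \cite{LaiShen} forms the Kan extensions $L=\operatorname{Lan}_KF$ and $R=\operatorname{Ran}_HG$. It shows that they extend $F$ and $G$, constructs an adjoint for each, deduces their essential surjectivity from the preservation of (co)limits, verifies \eqref{LR}, and finally invokes Theorem \ref{surjective}, which has a separate proof there. These steps rest on a calculus of graphs, cographs and Kan extensions \cite[Propositions 2.3, 4.7, 4.8, 4.10 and 4.12]{LaiShen}.

One can also reach the theorem through concept lattices, either by applying the characterization in \cite{ShenZhang,ShenTholen} to both $\bbX$ and $\Fix(TS)$, or by adapting the direct comparison in \cite{Tang}. In both cases one must first show that $\Fix(TS)$ is complete, that $TSK:\bbA\lra\Fix(TS)$ is dense, that $TH:\bbB\lra\Fix(TS)$ is codense, and that these two functors induce the distributor $\bbD(SK-,H-)$. The characterization or the comparison then has to be proved on top of this.

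In the present proof, density is used only in Lemma \ref{comparison}(1), codensity only to enumerate objects, and completeness only for the existence of $\lim_\lam G$ and $\lim_\lam H$. The sole fact needed about $\Fix(TS)$ is that it is the image of $T$ up to isomorphism.

\end{document}
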